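\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}_0}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\BF}{B_{\mathrm{F}}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\FN}{\mathrm{FN}}
\newcommand{\Vl}{V^{\mathrm{l}}}
\newcommand{\Vs}{V^{\mathrm{s}}}
\newcommand{\vl}{\hat v^{\mathrm{l}}}
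\newcommand{\vs}{v^{\mathrm{s}}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\av}[1]{\lVert #1 \rVert_{\mathrm{av}}}
\newcommand{\eva}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Fixed-Node Error of the Electron Gas\\ at High Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the fixed-node error for the unpolarized three-dimensional electron gas at high density, uniformly in the volume. Every wave function whose spin-up nodes are independent of the spin-down positions lies at least $c\log(1/r_s)$ Hartree per electron above the ground state. This is a fixed fraction of the correlation energy, and the order is sharp. The bound covers Slater--Jastrow states with arbitrary real orbitals and arbitrary many-body Jastrow factors, as well as diffusion Monte Carlo with their nodes. In the proof, we show that such nodes keep two nearby electrons of equal spin from circulating around each other in response to the opposite spin. An approximate bosonization of particle--hole pairs shows that suppressing this circulation costs energy.

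\medskip
\noindent Key words: electron gas, fixed-node approximation, bosonization, correlation energy

\medskip
\noindent \textit{2020 Mathematics Subject Classification}: 81V74, 81V70, 82D20.
\end{abstract}

\tableofcontents

\section{Introduction and Main Result}

Much of the quantitative knowledge about the electron gas comes from diffusion Monte Carlo~\cite{CA80,FMNR01}. To avoid the sign problem, this method usually minimizes the energy only among wave functions that vanish on the nodes of a trial function~\cite{And76}. The standard trial function is of Slater--Jastrow type, $e^{J}D_\up D_\dn$, with one determinant for each spin. The resulting bias is the \emph{fixed-node error}. Canc\`es, Jourdain and Leli\`evre~\cite{CJL06} gave a mathematical analysis of this bias at fixed particle number. Numerically, Kwon, Ceperley and Martin~\cite{KCM98} found that moving the nodes by backflow lowers the energy. For the polarized gas, Ruggeri, L\'opez R\'ios and Alavi~\cite{RLA18} extrapolated an error per electron of $1.05$ mHa at Wigner--Seitz radius $r_s=1$, and of $1.67$ mHa at $r_s=0.5$. To our knowledge, no positive lower bound on the error per electron has been proved in the thermodynamic limit, at any density.

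The exact energy is understood much better. Gell-Mann and Brueckner~\cite{GB57} predicted a correlation energy per electron of $A\log r_s+O(1)$ as $r_s\to0$, with $A=(1-\log 2)/\pi^2$ Hartree. Graf and Solovej~\cite{GS94} proved the preceding exchange term. In mean-field regimes, the correlation energy was derived by treating particle--hole pairs as approximate bosons, see~\cite{HPR20,BNPSS20,BNPSS21,CHN23,CHN24} for three and~\cite{CL26} for two dimensions, and~\cite{BLPS26} for an upper bound in infinite volume. A recent preprint of Chen, Ma and Zhao~\cite{CMZ26} obtains the Gell-Mann--Brueckner formula in the thermodynamic limit.

Formal calculations with two-body Jastrow factors reach about $92\%$ of $A$~\cite{Zab80}. In the mean-field regime, Benedikter~\cite{Ben26} proved a similar limitation for bosonized trial states whose pairs are not localized on the Fermi surface. Such results leave the fixed-node problem open, because diffusion Monte Carlo optimizes over factors that depend on all particles in an arbitrary way. This freedom can be decisive: Carleo and Rossi~\cite{CR26} proved that one fixed \emph{complex} determinant, multiplied by symmetric functions, approximates every state in the energy norm.

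\medskip
In this article, we show that with real determinants the fixed-node error is of the same order as the whole correlation energy. We measure lengths in units of the inverse Fermi momentum and set
\[
\Lambda=(\RR/L\mathbb Z)^3,\qquad \Lambda^*=\tfrac{2\pi}{L}\mathbb Z^3,\qquad \BF=\{p\in\Lambda^*:|p|\le1\},\qquad n=|\BF| .
\]
The Hamiltonian for $N=2n$ fermions of spin $\frac12$ is
\begin{equation}
H=T+\alpha V,\qquad T=-\sum_{j=1}^N\Delta_{x_j},\qquad V=\sum_{i<j}\frac1{L^3}\sum_{k\in\Lambda^*\setminus\{0\}}\frac{e^{ik\cdot(x_i-x_j)}}{|k|^2}.
\end{equation}
Up to an additive constant, this is periodic jellium with $\alpha=8\pi(4/9\pi)^{1/3}r_s$, and an energy $\alpha^2$ corresponds to $32\pi^2$ Hartree. The thermodynamic limit is $L\to\infty$ at fixed $\alpha$. Let $E_\GS$ be the ground state energy of $H$. Let $\psi_\FS$ be the Slater determinant that fills $\BF$ with both spins, and $E_\FS$ its energy.

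As $H$ does not involve the spin, $E_\GS$ is attained with $n$ electrons of each spin. Such a state is a function $\Phi(\bx,\by)$ that is antisymmetric in the spin-up positions $\bx\in\Lambda^n$ and in the spin-down positions $\by\in\Lambda^n$. We call a normalized Lipschitz function $\Phi$ of this kind a \emph{fixed-node state} if there is a continuous, real, antisymmetric function $D$ on $\Lambda^n$ such that
\begin{equation}\label{eq:FN}
D(\bx)=0\quad\Longrightarrow\quad \Phi(\bx,\by)=0\ \text{ for all }\by .
\end{equation}
We write $E_\FN$ for the infimum of $\eva{\Phi,H\Phi}$ over all fixed-node states. In particular, $D$ is optimized as well.

\begin{theo}[Order of the fixed-node error]\label{thm:main}
There are constants $c_0,C,\alpha_0>0$ such that, for all $0<\alpha\le\alpha_0$ and $L\ge\alpha^{-1}$,
\begin{equation}\label{eq:main}
c_0\,N\alpha^2\log(1/\alpha)\ \le\ E_\FN-E_\GS\ \le\ E_\FS-E_\GS\ \le\ C\,N\alpha^2\log(1/\alpha).
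\end{equation}
\end{theo}

\begin{proof}
The first inequality is Proposition~\ref{prop:lower}. The second holds because $\psi_\FS$ is, up to a phase, a product of two real determinants. The third follows from Proposition~\ref{prop:apriori}.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item \emph{States covered.} Condition~\eqref{eq:FN} holds for $F D_\up D_\dn$ with any real Lipschitz orbitals and any Lipschitz factor $F$ that is symmetric within each spin. The factor may be complex and may couple all particles. Backflow among equal spins is allowed, too.

The diffusion Monte Carlo energy for these nodes is a lowest Dirichlet eigenvalue on a nodal pocket~\cite{CJL06}. Its eigenfunction is positive, and only even permutations preserve the pocket. So its antisymmetrization is nonzero, has the same energy, and is an $H^1$-limit of fixed-node states after normalization. Hence all these methods miss at least the fraction $c_0/C$ of the correlation energy $E_\FS-E_\GS$. Their error per electron diverges like $\log(1/r_s)$ in atomic units, so they cannot reproduce the exact coefficient of $\log r_s$.

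\item \emph{Main idea.} Let two spin-up electrons move on a small circle around their midpoint. Half a turn exchanges them, so the path meets a node of $D$, where the current vanishes. If the state has few excitations of high momentum, this current is almost constant along the circle. Then the pair does not circulate, whatever is measured on the spin-down electrons. On the other hand, in the presence of a third electron the circulation has a component that is a particle--hole pair operator. Bosonization shows that the Coulomb force correlates this component with the spin-down pairs, by an equal amount on each dyadic momentum scale.

\item \emph{Limitations.} We do not compute $c_0$, nor the exact fixed-node coefficient of $\log r_s$. The theorem does not cover the fully polarized gas, the fixed-phase approximation, or nodes that couple the two spins.
\end{enumerate}
\end{remarks}

\noindent We fix the notation in Section~\ref{sec:def} and bound the kinetic energy in Section~\ref{sec:apriori}. Section~\ref{sec:far} controls excitations away from the Fermi surface. The constraint imposed by the nodes is derived in Section~\ref{sec:nodes}, and its energy cost in Section~\ref{sec:boson}. Section~\ref{sec:proof} combines the two. Appendix~\ref{app} contains the lattice sums.

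\section{Mathematical Definitions}\label{sec:def}

Throughout, $\alpha$ is small, $L\ge\alpha^{-1}$, and
\[
\ell=\log(1/\alpha),\qquad \kappa=\alpha^2\ell .
\]
Constants $C$ are independent of $\alpha$, $L$ and the state, and $o(\cdot)$ refers to $\alpha\to0$. A \emph{state} is a normalized $N$-particle vector of finite kinetic energy, with any number of up spins. We write $\eva{A}_\Phi=\eva{\Phi,A\Phi}$. On the torus, $|x|$ is the distance to the origin and $\eva{x}=1+|x|$. For a family of vectors $\xi_x$ we set
\[
\av{\xi_x}^2=L^{-3}\int_\Lambda\norm{\xi_x}^2\di x .
\]

Let $a_{p\sigma}$ annihilate a plane wave of momentum $p$ and spin $\sigma$, and let $a_\sigma(x)=L^{-3/2}\sum_pe^{ip\cdot x}a_{p\sigma}$. A \emph{symbol} $\hat f$ defines $f(y)=L^{-3}\sum_p\hat f(p)e^{ip\cdot y}$ and $f_x=f(\cdot-x)$. Then
\begin{equation}\label{eq:parseval}
\norm{a_\sigma(f_x)}^2=L^{-3}\sum_p|\hat f(p)|^2,\qquad \av{a_\sigma(f_x)\Phi}^2=L^{-3}\sum_p|\hat f(p)|^2\norm{a_{p\sigma}\Phi}^2,
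\end{equation}
and likewise for $a^*$. If $\hat f\in C_c^\infty(\RR^3)$, then $|f(y)|\le C_j\eva{y}^{-j}$ for all $j$, by Poisson summation. A \emph{monomial} $M_x$ is a product of a fixed number of factors $a_\sigma(f_x)$ or $a^*_\sigma(f_x)$. We call it \emph{bounded} if each symbol is bounded by $C$ and supported in a ball of radius $C$.

Set $c_{p\sigma}=a_{p\sigma}$ for $p\notin\BF$ (particles) and $c_{p\sigma}=a^*_{p\sigma}$ for $p\in\BF$ (holes). Accordingly, an \emph{excitation annihilator} is a factor $a_\sigma(f_x)$ with symbol outside $\BF$, or $a^*_\sigma(f_x)$ with symbol inside $\BF$. These operators anticommute with each other and annihilate $\psi_\FS$. With $e(p)=||p|^2-1|$, let
\[
\cN=\sum_{p,\sigma}c^*_{p\sigma}c_{p\sigma},\qquad \HH=\sum_{p,\sigma}e(p)c^*_{p\sigma}c_{p\sigma} .
\]
On $N$-particle states, $T=\eva{T}_\FS+\HH$. We decompose $\rho_k=\sum_{p,\sigma}a^*_{p-k,\sigma}a_{p\sigma}$ as
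\[
\rho_k=b_k+b^*_{-k}+d_k,\qquad b_k=\sum_\sigma\sum_{p\in\cL_k}a^*_{p-k,\sigma}a_{p\sigma},\qquad \cL_k=\{p\notin\BF:p-k\in\BF\}.
\]
Here $d_k=d_{-k}^*$ collects the particle--particle and hole--hole terms.

Finally, for $0<\tau\le1$ we split the interaction. Let $\vl(k)=e^{-\tau|k|^2}|k|^{-2}$ for $k\ne0$, and let $\vs\ge0$ be the heat kernel of $\Lambda$ integrated over times in $(0,\tau)$. Thus $\int \vs=\tau$, and
\begin{equation}\label{eq:split}
V=\Vl+\Vs-\text{const},\qquad \Vl=\frac1{2L^3}\sum_{k\ne0}\vl(k)\rho_k^*\rho_k,\qquad \Vs=\sum_{i<j}\vs(x_i-x_j).
\end{equation}
Both $L^{-3}\sum_k\vl(k)$ and $L^{-3}$ times the constant are at most $C\tau^{-1/2}$.

\section{A Priori Estimates}\label{sec:apriori}

To convert kinetic energy into bounds on excitations, we cut out a gap around the Fermi surface, as in~\cite[Lemma~3.5]{FGHP21} and~\cite[Lemma~3.4]{CL26}. We need a dyadic version of this argument. Let $\delta_j=2^j\alpha$ and choose $J\le C\ell$ with $\delta_{J-1}\in[1,2)$. Define the shells
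\[
S_0=\{e\le\alpha\},\qquad S_j=\{\delta_{j-1}<e\le\delta_j\}\ \ (0<j<J),\qquad S_J=\{e>\delta_{J-1}\}.
\]
Let $b_k^j$ be the part of $b_k$ in which the larger of the two shell indices is $j$.

\begin{lemma}[Gap estimates]\label{lem:gap}
Let $\Phi$ be a state and $\varepsilon^2=\alpha^2+L^{-3}\eva{\HH}_\Phi$.
\begin{enumerate}
\item[(i)] For $\alpha\le\delta\le1$, we have $L^{-3}\eva{\cN}_\Phi\le C\delta+\delta^{-1}\varepsilon^2$.
\item[(ii)] Every bounded monomial satisfies $L^{-3}\int|\eva{M_x}_\Phi-\eva{M_x}_\FS|\di x\le C(L^{-3}\eva{\cN}_\Phi)^{1/2}$.
\item[(iii)] We have $L^{-6}\sum_{j,k}\norm{b_k^j\Phi}^2\le C\varepsilon^2$.
\item[(iv)] If $M_x$ is a product of three excitation annihilators with bounded symbols supported in $|p|\le3$, then $\av{M_x\Phi}\le C\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from $|\{e\le\delta\}|\le C\delta L^3$, see Lemma~\ref{lem:count}. For (ii), Wick order $M_x$ with respect to $\psi_\FS$. Each nonconstant term has an excitation annihilator on the right or the adjoint of one on the left, and \eqref{eq:parseval} applies.

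Put $\varepsilon_j^2=L^{-3}\delta_j\sum_{p\in S_j,\sigma}\norm{c_{p\sigma}\Phi}^2$, so that $\sum_j\varepsilon_j^2\le C\varepsilon^2$. An excitation annihilator restricted to $S_j$ maps $\Phi$ to a family of averaged norm at most $C\delta_j^{-1/2}\varepsilon_j$. One with symbol in $|p|\le3$, restricted to the shells up to $j$, has operator norm at most $C\delta_j^{1/2}$. In a product, we move the factor of highest shell index to the right. The operator $L^{-3}\sum_ke^{ik\cdot x}b_k^j$ is a sum of at most four products of two factors, and holes never lie in $S_J$. It thus gives an averaged norm at most $C\varepsilon_j$, and Parseval's identity yields (iii). In (iv) we obtain $C\sum_j\delta_j^{1/2}\varepsilon_j\le C\varepsilon$.
\end{proof}

For Dirichlet cubes, the energy is known far more precisely than below~\cite{CMZ26}. We need a periodic bound that retains kinetic energy, and give a short proof. It completes squares with the positive parts of the interaction, as in~\cite{FGHP21,CHN24}.

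\begin{prop}[Kinetic energy bound]\label{prop:apriori}
On $N$-particle states, $H-E_\FS\ge\frac12\HH-C\kappa L^3$.
\end{prop}

\begin{proof}
Take $\tau=1$ and $K^2=C_1\alpha\ell$, with a large constant $C_1$.

\textbf{Long-range part.} For $|k|\le K$ we use $\rho_k^*\rho_k\ge0$. Since $\eva{\rho_k^*\rho_k}_\FS=2|\cL_k|\le C|k|L^3$, this costs $CK^2L^3$. For the other $k$, note that $[b_{-k},d_k]=0$. Indeed, this commutator is the second quantization of a translation invariant operator that maps momenta outside $\BF$ into $\BF$. Together with $[b_k,b_k^*]\ge2|\cL_k|-\cN$, this gives
\[
\norm{\rho_k\Phi}^2\ge\norm{(b_k+d_k)\Phi}^2+2|\cL_k|-\eva{\cN}_\Phi+2\Re\eva{b_{-k}b_k}_\Phi+2\Re\eva{d_{-k}\Phi,b_{-k}\Phi}.
\]
We add the same bound for $-k$ and use $\norm{(b+d)\Phi}^2+2\Re\eva{d\Phi,b\Phi}\ge-3\norm{b\Phi}^2$.

\textbf{Short-range part.} Split $a=a^{\rm in}+a^{\rm out}$ at the Fermi surface. Write $a_{\sigma'}(y)a_\sigma(x)=\Theta_0+\Theta_1+\Theta_2$, where $\Theta_i$ has $i$ factors $a^{\rm in}$. Then $\eva{\Vs}_\Phi$ is at least
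\[
\frac12\sum_{\sigma,\sigma'}\iint \vs(x-y)\Big(\norm{\Theta_2\Phi}^2+2\Re\eva{\Theta_2^*\Theta_1}_\Phi+2\Re\eva{\Theta_2^*\Theta_0}_\Phi\Big)\di x\di y .
\]
By Wick ordering, the first term gives $\eva{\Vs}_\FS+O(\eva{\cN}_\Phi)$. In the second, move $a^{\rm in}$ to the left. The contractions are functions of $x-y$ times $a^{\rm in*}a^{\rm out}$, and integrate to zero. The remainder is $O(\eva{\cN}_\Phi)$ by the Cauchy--Schwarz inequality. The third term gives $L^{-3}\sum_k\hat v^{\rm s}(k)\Re\eva{b_{-k}b_k}_\Phi$.

\textbf{Pairing term.} Let $v_k=\hat v^{\rm s}(k)+\vl(k)1_{|k|>K}\le\min(K^{-2},|k|^{-2})$. So far,
\[
\frac{\eva{V}_\Phi-\eva{V}_\FS}{L^3}\ge-CK^2-C\frac{\eva{\cN}_\Phi}{L^3}-\frac{C}{K^2L^6}\sum_k\norm{b_k\Phi}^2-\frac1{L^6}\sum_kv_k|\eva{b_{-k}b_k}_\Phi| .
\]
Put $\beta_k=\sum_j\norm{b_k^j\Phi}$. Lemma~\ref{lem:gap}(iii) gives $L^{-6}\sum_k\beta_k^2\le C\ell\varepsilon^2$. Let $\cL_k^{\le j}$ consist of those $p\in\cL_k$ for which $p$ and $p-k$ have shell index at most $j$. In $b_{-k}b_k$, we place the factor of higher index on the right and move the other one to the left vector. Any part $b$ of $b_k$ satisfies $\norm{b^*\Phi}^2\le\norm{b\Phi}^2+\eva{bb^*}_\FS$. Hence
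\[
|\eva{b_{-k}b_k}_\Phi|\le2\beta_k\beta_{-k}+\sum_\pm\sum_j(2|\cL_k^{\le j}|)^{1/2}\norm{b^j_{\pm k}\Phi}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:logsum}, the last sum contributes at most $C\ell^{1/2}\varepsilon$. Using Lemma~\ref{lem:gap}(i) with $\delta=C_1\alpha$, we conclude
\[
\alpha L^{-3}(\eva{V}_\Phi-\eva{V}_\FS)\ge-CC_1\kappa-CC_1^{-1}\varepsilon^2-C\kappa^{1/2}\varepsilon .
\]
For large $C_1$, this is at least $-\frac12\varepsilon^2-C\kappa$.
\end{proof}

We also record a bound on the interaction. Since $T\ge\eva{T}_\FS$ and $\eva{V}_\FS\le0$, the splitting \eqref{eq:split} shows that
\begin{equation}\label{eq:coulomb}
\eva{H}_\Psi\le E_\FS+\alpha L^3\quad\Longrightarrow\quad \eva{\Vl}_\Psi\le C\tau^{-1/2}L^3,\qquad \eva{\Vs}_\Psi\le CL^3 .
\end{equation}
For the last bound we used that $\Vs$ increases with $\tau$.

\section{Bounding Excitations away from the Fermi Surface}\label{sec:far}

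We start with commutators of the interaction. Let $\hat G(k)=e^{-\tau|k|^2/2}$ and
\[
\rho(G_y)=\sum_jG(x_j-y),\qquad \phi(y)=L^{-3}\sum_{k\ne0}\hat G(k)|k|^{-2}e^{ik\cdot y}\rho_k .
\]
Further, set $\fD(M)=\frac1{2L^3}\sum_{k\neq0}\vl(k)[\rho_k^*,[\rho_k,M]]$ and
\[
W_\sigma(g)=\sum_{\sigma'}\iint\overline{g(y)}\,\vs(y-z)\,a^*_{\sigma'}(z)a_{\sigma'}(z)a_\sigma(y)\di y\di z .
\]

\begin{lemma}[Commutators with the interaction]\label{lem:comm}
Let $\eva{H}_\Psi\le E_\FS+\alpha L^3$.
\begin{enumerate}
\item[(i)] For every monomial $M$ that conserves the particle number, and every $x$,
\begin{align}
[\Vl,M]&=\int(\phi(y)-\phi(x))[\rho(G_y),M]\di y-\fD(M)\label{eq:left}\\
&=\int[\rho(G_y),M](\phi(y)-\phi(x))\di y+\fD(M).\label{eq:right}
\end{align}
Moreover, $\av{(\phi(x+y)-\phi(x))\Psi}\le C\tau^{-1/4}|y|$.
\item[(ii)] We have $[\Vs,a_\sigma(g)]=-W_\sigma(g)$. For bounded monomials $M_x$ and $M'_x$,
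\begin{equation}\label{eq:short}
L^{-3}\int|\eva{M_x\Psi,W_\sigma(g_x)M'_x\Psi}|\di x\le C\tau^{1/2}\norm{g}_1\sup_{z,\sigma'}\av{a_{\sigma'}(x+z)M_x\Psi},
\end{equation}
and the supremum is at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Vl=\frac12\int\phi(y)\rho(G_y)\di y=\frac12\int|\nabla\phi|^2$. The first expression gives \eqref{eq:left} and \eqref{eq:right} without the term $\phi(x)$. That term can be inserted because $\int\rho(G_y)\di y$ is the particle number. The second expression and \eqref{eq:coulomb} give the bound on increments of $\phi$.

The identity in (ii) follows from the anticommutation relations. To prove \eqref{eq:short}, move $a^*_{\sigma'}(z)$ to the left vector and apply the Cauchy--Schwarz inequality with weight $|g(y-x)|\vs(y-z)$. The functions in $M'_x$ are bounded, so anticommuting gives
\[
\norm{a(z)a(y)M'_x\Psi}\le C\big(1+\norm{a(y)\Psi}+\norm{a(z)\Psi}+\norm{a(z)a(y)\Psi}\big).
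\]
Now use $N\le CL^3$ and \eqref{eq:coulomb}. The supremum is bounded by anticommuting in the same way.
\end{proof}

The next bound says that particles at a fixed distance from the Fermi surface carry little of the correlation energy. The reason is that such a particle could drop into a lower spin-down orbital, provided this orbital is empty.

\begin{prop}[Distant particles]\label{prop:far}
Let $\hat g\in C_c^\infty(\{|p|>1\})$ and $\eta>0$. There is a normalized $f$, whose symbol is a bounded multiple of a fixed function in $C_c^\infty(\{|p|>1\})$, with the following property. The projections $P_x=a_\dn(f_x)a_\dn^*(f_x)$ satisfy $\norm{P_x-P_{x'}}\le\eta|x-x'|$, and for small $\alpha$ and all states $\Phi$,
\begin{equation}\label{eq:far}
\av{P_xa_\up(g_x)\Phi}^2\le\eta\kappa+C_{g,\eta}L^{-3}(\eva{H}_\Phi-E_\GS).
\end{equation}
\end{prop}

\begin{proof}
Choose $p_0$ with $1<|p_0|<\min\{|p|:p\in\operatorname{supp}\hat g\}$. Let $\hat f$ be a smooth bump of radius $1/R$ around $p_0$, with $R$ large and $\norm{f}_2=1$. Up to a phase, $f_x$ and $f_{x'}$ differ by at most $|x-x'|/R$ in $L^2$. Thus $\norm{P_x-P_{x'}}\le2|x-x'|/R$.

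Put $X_x=a_\dn^*(f_x)a_\up(g_x)$ and $\cK=\int X_x^*X_x\di x$. The left side of \eqref{eq:far} equals $L^{-3}\eva{\cK}_\Phi$. Let $\theta>0$ be so small that $\theta\cK\le\frac14\HH$, and let $\Psi$ be a ground state of $H-\theta\cK$. Comparing with $\psi_\FS$ and using Proposition~\ref{prop:apriori}, we get $\eva{\HH}_\Psi\le C\kappa L^3$. In particular, \eqref{eq:coulomb} applies to $\Psi$.

Choose real $m_\pm\in C_c^\infty(\RR^3)$ equal to $(|p|^2-|p_0|^2)^{\pm1/2}$ on $\operatorname{supp}\hat g$. Define $X'_x$ like $X_x$, but with $\hat g'=m_-\hat g$ in place of $\hat g$. As $\Psi$ is a ground state,
\begin{equation}\label{eq:gsineq}
0\le L^{-3}\int\eva{X'_x\Psi,[T+\alpha V-\theta\cK,X'_x]\Psi}\di x .
\end{equation}

\textbf{Kinetic term.} Let $\xi_x=a_\up(g_x)\Psi$ and $\xi^\pm=m_\pm(-i\nabla_x)\xi$. All three have averaged norm at most $C_g\kappa^{1/2}$. Since $\norm{(-\Delta-|p_0|^2)f}_2\le C/R$, we have
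\[
\eva{X'_x\Psi,[T,X'_x]\Psi}=-\eva{\xi_x^-,P_x\xi_x^+}+O(R^{-1})\norm{\xi_x^-}^2 .
\]
The multiplier $m_-$ is a convolution with a rapidly decaying kernel, so its commutator with $P_x$ has norm at most $C_g/R$. The kinetic contribution is therefore $-L^{-3}\eva{\cK}_\Psi+O(C_g\kappa/R)$.

\textbf{Other terms.} Here, constants may depend on $g$ and $R$, and we take $\tau=1$. Note that $\av{X_x\Psi}$ and $\av{X'_x\Psi}$ are at most $C\kappa^{1/2}$. We have $[X_y,X'_x]=0$ and $\norm{[X_y^*,X'_x]}\le C\eva{x-y}^{-4}$, so $\cK$ contributes $O(\theta\kappa)$. By \eqref{eq:right} and $\norm{[\rho(G_y),X'_x]}\le C\eva{x-y}^{-5}$, we have $\av{[\Vl,X'_x]\Psi}\le C$. Finally,
\[
[\Vs,X'_x]=W_\dn(f_x)^*a_\up(g'_x)-a_\dn^*(f_x)W_\up(g'_x).
\]
We apply \eqref{eq:short} with $M_x=a_\up(g'_x)$ and with $M_x=P_xa_\up(g'_x)$. To bound the supremum, split $a_{\sigma'}(x+z)$ at a momentum beyond the supports of $\hat f$ and $\hat g$. The low part is a bounded operator, and the high part anticommutes through $M_x$. Both give $C\kappa^{1/2}$. Altogether, $\alpha V$ contributes $O(\alpha\kappa^{1/2})=O(\ell^{-1/2}\kappa)$.

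Choosing first $R$ large, then $\theta$ small and then $\alpha$ small, \eqref{eq:gsineq} yields $\eva{\cK}_\Psi\le\eta\kappa L^3$. The claim follows from $\eva{H-\theta\cK}_\Phi\ge E_\GS-\theta\eva{\cK}_\Psi$.
\end{proof}

\section{The Nodal Constraint}\label{sec:nodes}

Fix a radial $\hat\chi\in C_c^\infty(\{|p|<3\})$ with $0\le\hat\chi\le1$ and $\hat\chi=1$ for $|p|\le2$. Let $\tilde a(x)=a_\up(\chi_x)$ and $a^{\rm hi}(x)=a_\up(x)-\tilde a(x)$. With the unit vectors $\be_i$, we define the \emph{pair circulation}
\begin{equation}\label{eq:circ}
\cC_x=\frac1{2i}\big(B_1(x)^*B_2(x)-B_2(x)^*B_1(x)\big),\qquad B_i(x)=\tilde a(x+\be_1)\,\tilde a(x)\,\partial_i\tilde a(x).
\end{equation}
This bounded operator measures the angular momentum of a spin-up pair at $x$ when a third spin-up electron sits at $x+\be_1$. We will show that it is almost uncorrelated with the spin-down electrons in a fixed-node state.

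\subsection{Currents on Exchange Circles}

We view $\Phi$ as a Lipschitz map from $\Lambda^n$ into the Hilbert space of the spin-down electrons. The first lemma is a signed version of the Hoffmann-Ostenhof inequality~\cite{HH77}.

\begin{lemma}\label{lem:HO}
A fixed-node state satisfies $\nabla_j\Phi=\beta_j\Phi+\zeta_j$ almost everywhere, with $\beta_j(\bx)\in\RR^3$ and $\sum_{j=1}^n\int\norm{\zeta_j(\bx)}^2\di\bx\le\eva{\HH}_\Phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:FN}, the function $F=\operatorname{sgn}(D)\norm{\Phi(\cdot)}$ is Lipschitz, antisymmetric and normalized. Set $\beta_j=\nabla_jF/F$ where $F\ne0$, and $\beta_j=0$ elsewhere. Then $\norm{\zeta_j}^2=\norm{\nabla_j\Phi}^2-|\nabla_jF|^2$ almost everywhere. By the Pauli principle, the kinetic energy of $F$ and that of the spin-down electrons are each at least $\frac12\eva{T}_\FS$.
\end{proof}

Next we consider three electrons, with coordinates $\xi=(x_1,x_2,x_3)=(z+r,z-r,z')$ near $\xi_0=(x,x,x+\be_1)$. Thus $\nabla_r=\nabla_1-\nabla_2$. Let $w(y)=\eva{y}^{-4}$, and let $\norm{\cdot}_w$ be the $L^2$ norm with weight $\prod_iw(x_i-x)$. Convolutions with rapidly decaying kernels are bounded in this norm, uniformly in $L$.

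\begin{lemma}[Exchange circles]\label{lem:circle}
Let $O$ be a bounded self-adjoint operator on a Hilbert space. Let $u$ be a Lipschitz map from $\Lambda^3$ into this space, antisymmetric in $x_1,x_2$. Assume that $\nabla_ru=\beta u+\zeta$ with real $\beta$, and that $u$ has a zero whenever $r$ runs through a circle centered at $0$, with $z,z'$ fixed. Put $u_<=\chi^{\otimes3}*u$, $u_>=u-u_<$ and
\[
\fa=\norm{Ou}_w,\qquad \fb=\norm{\zeta}_w+\norm{u_>}_w+\norm{\nabla_ru_>}_w .
\]
Then, for every $\eta>0$, the numbers $\Omega_{ij}=\Im\eva{O\partial_{r_i}u_<,\partial_{r_j}u_<}(\xi_0)$ satisfy
\begin{equation}\label{eq:circle}
|\Omega_{12}|\le\eta\,\fa\fb+C_\eta\big(\fa\norm{u_>}_w+\norm{O}\fb^2\big).
\end{equation}
\end{lemma}

\begin{proof}
As $\beta$ is real, the current $\mathbf j=\Im\eva{Ou_<,\nabla_ru_<}$ can be written as
\begin{equation}\label{eq:current}
\mathbf j=\Im\eva{Ou,\zeta}-\Im\eva{Ou_>,\nabla_ru_<}-\Im\eva{Ou,\nabla_ru_>}.
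\end{equation}
Since $\norm{O\nabla_ru_<}_w\le C\fa$, the weighted $L^1$ norm of $\mathbf j$ is at most $C\fa\fb$. Moreover, the Fourier transform of $\mathbf j$ is supported in $|p_i|\le6$, so $\mathbf j$ is reproduced by convolution with a fixed smooth, rapidly decaying kernel. Its second derivatives are therefore bounded by $C\fa\fb$ near $\xi_0$. Similarly, $\norm{O\nabla_ru_<}\le C\fa$ pointwise near $\xi_0$.

Let $r_0\le\frac12$. Consider $|z-x|\le r_0$, $|z'-x-\be_1|\le r_0$ and a circle $r(\varphi)$ with radius $s\in[r_0,2r_0]$ and unit normal $\mathbf n$. By antisymmetry, $u_<$ and $\mathbf j$ vanish at $r=0$, and $\partial_{r_i}\mathbf j_j(\xi_0)=\Omega_{ij}=-\Omega_{ji}$. With $\Omega=(\Omega_{23},\Omega_{31},\Omega_{12})$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\mathbf j\cdot\dot r=s^2\,\Omega\cdot\mathbf n+O(r_0^3\fa\fb)\qquad\text{along the whole circle.}
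\end{equation}

Let $\varphi_0$ be a zero of $u$ on this circle, and write $|\cdot|_\circ$ for the $L^2(\mathrm d\varphi)$ norm. For $|\varphi-\varphi_0|\le t\le1$, integrating the derivatives of $u_<$ and $u_>$ yields
\[
\norm{Ou(\varphi)}\le Ct\fa+t^{1/2}\norm{O}\,|\nabla_ru_>|_\circ .
\]
Take a smooth $h\ge0$ supported on this arc, with $\int h=1$, $h\le C/t$ and $|h'|\le C/t^2$. We integrate \eqref{eq:current} against $h\dot r$, and integrate by parts in the last term. For almost every circle, this gives
\[
\Big|\int h\,\mathbf j\cdot\dot r\di\varphi\Big|\le C\big(t^{1/2}\fa+\norm{O}|\nabla_ru_>|_\circ\big)|\zeta|_\circ+Ct^{-1}\big(\fa+\norm{O}|\nabla_ru_>|_\circ\big)|u_>|_\circ .
\]
We insert \eqref{eq:taylor} and average over $z,z',s$ and $\mathbf n$. The mean of $|\Omega\cdot\mathbf n|$ is $|\Omega|/2$, and the mean of $|\cdot|_\circ^2$ is at most $Cr_0^{-9}\norm{\cdot}_w^2$. Hence
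\[
|\Omega|\le Cr_0\fa\fb+Cr_0^{-11}\big(t^{1/2}\fa\fb+t^{-1}\fa\norm{u_>}_w+t^{-1}\norm{O}\fb^2\big).
\]
Now choose first $r_0$ and then $t$ small.
\end{proof}

\subsection{Integration over the Remaining Electrons}

To integrate \eqref{eq:circle}, we have to control clusters of many electrons. On the spin-up Fock space, let
\[
\cM_x=1+\sum_jw(x_j-x),\qquad \cM_x^>=\int w(y-x)\,a^>(y)^*a^>(y)\di y,
\]
where $a^>$ is the part of $a_\up$ with momenta $|p|>2$.

\begin{lemma}[Local particle number]\label{lem:local}
For $s\ge1$, we have $1(\cM_x>s)\le Cs^{-20}+C\cM_x^>$.
\end{lemma}

\begin{proof}
Tile $\Lambda$ by cubes $Q$ with side length in $[1,2]$. Let $\cN_Q$ count the particles in $Q$, and let $w_Q=\max_Qw(\cdot-x)$, so that $\sum_Qw_Q\le C$. Let $\Pi_Q$ project onto the orthogonal complement in $L^2(Q)$ of the polynomials of degree less than $d$ in each variable. Its second quantization $\mathrm d\Gamma(\Pi_Q)$ commutes with $\cN_Q$, and $\cN_Q\le d^3+\mathrm d\Gamma(\Pi_Q)$. Therefore
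\[
1(\cM_x>Cd^3)\le\sum_Qw_Q(\cN_Q-d^3)_+\le\sum_Qw_Q\,\mathrm d\Gamma(\Pi_Q).
\]
Let $\Pi$ project onto $|p|\le2$. Then $\Pi_Q\le2\Pi\Pi_Q\Pi+2\Pi^\perp1_Q\Pi^\perp$, and the second term gives $C\cM_x^>$. For fermions, $\mathrm d\Gamma(\Pi\Pi_Q\Pi)\le\operatorname{Tr}\Pi\Pi_Q\Pi$. This trace is at most $C^d/d!$, by Taylor expansion of plane waves. Choose $d$ of order $s^{1/3}$.
\end{proof}

\begin{prop}[No circulation in fixed-node states]\label{prop:constraint}
Let $\Phi$ be a fixed-node state with $\eva{\HH}_\Phi\le C\kappa L^3$. Let $O_x$ be self-adjoint operators and $P_x$ orthogonal projections on the spin-down space, with $[O_x,P_x]=0$, $\norm{O_x}\le\alpha^{-1/10}$ and $\av{O_x\Phi}^2\le C\ell$. Set
\[
\nu^2=\int w(y)\av{P_x\,a^{\rm hi}(x+y)\Phi}^2\di y .
\]
Then, for every $\eta>0$,
\begin{equation}\label{eq:constraint}
L^{-3}\int|\eva{\cC_xO_xP_x}_\Phi|\di x\le\eta\,\alpha\ell+C_\eta\big(\ell^{1/2}\nu+\alpha\big).
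\end{equation}
\end{prop}

\begin{proof}
For fixed $x$ and $\bx'=(x_4,\dots,x_n)$, we apply Lemma~\ref{lem:circle} with $O=O_x$ to
\[
u(\xi)=\big(P_x\,a_\up(x_3)a_\up(x_2)a_\up(x_1)\Phi\big)(\bx').
\]
The equation for $\nabla_ru$ comes from Lemma~\ref{lem:HO}. The function $D$ changes sign under $r\mapsto-r$, so $u$ has a zero on every circle by \eqref{eq:FN}. Since $\partial_{r_i}u_<(\xi_0)=2(P_xB_i(x)\Phi)(\bx')$, we have
\[
\int\Omega_{12}\di\bx'=4\eva{\cC_xO_xP_x}_\Phi .
\]
Write $\cM=\cM_x(\bx')$ and $m=\alpha^{-1/10}$. Below, $\mathbb E$ stands for $L^{-3}\iint\di x\di\bx'$.

\textbf{Case $\cM>m$.} The operator $a^>$ anticommutes with the factors of $B_i$. So Lemma~\ref{lem:local} gives
\[
\mathbb E\,1_{\cM>m}|\Omega_{12}|\le C\alpha^{-1/10}\sum_{i=1,2}\av{1(\cM_x>m)B_i(x)\Phi}^2\le C\alpha^{-1/10}(m^{-20}+\kappa)\le C\alpha .
\]

\textbf{Case $\cM\le m$.} Removing two particles lowers $\cM_x$ by at most a factor $3$. Hence, for any vector $\Xi$,
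\[
\iint w(y-x)w(y'-x)\norm{\cM_x^{-1}a_\up(y')a_\up(y)\Xi}^2\di y\di y'\le9\norm{\Xi}^2 .
\]
We telescope $u_>=(1-\chi^{\otimes3}*)u$, so that each term has a high-momentum factor in one variable. Convolutions in the other variables are bounded in $\norm{\cdot}_w$ and do not affect $\cM$. The last display, Lemma~\ref{lem:HO} and $(1+|p|^2)(1-\hat\chi(p))^2\le Ce(p)$ then give
\[
\mathbb E\,\cM^{-2}\fb^2\le C\kappa,\qquad \mathbb E\,\cM^{-2}\norm{u_>}_w^2\le C\nu^2 .
\]
Integrating Lemma~\ref{lem:local} in $s$ shows that $\min(\cM_x,m+3)^5\le C+Cm^5\cM_x^>$. Thus
\[
\mathbb E\,1_{\cM\le m}\cM^2\fa^2\le\av{\min(\cM_x,m+3)^{5/2}O_x\Phi}^2\le C\ell+Cm^5\alpha^{-1/5}\kappa\le C\ell .
\]
By \eqref{eq:circle} and the Cauchy--Schwarz inequality,
\[
\mathbb E\,1_{\cM\le m}|\Omega_{12}|\le C\eta\,(\ell\kappa)^{1/2}+C_\eta\big(\ell^{1/2}\nu+\alpha^{-1/10}m^2\kappa\big).
\]
As $(\ell\kappa)^{1/2}=\alpha\ell$, the claim follows after renaming $\eta$.
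\end{proof}

\section{Bosonization of the Circulation}\label{sec:boson}

We fix exponents $0<\epsilon_1\ll\epsilon_2\ll\epsilon_3\ll1$, each a sufficiently small multiple of the next, and put $\mu=\alpha^{\epsilon_2}$ and $\tau=\alpha^{\epsilon_3}$. In factors such as $\alpha^{-C\epsilon_1}$, $\mu^{-C}$ and $\tau^{-C}$, the constant $C$ does not depend on these exponents.

\subsection{Pair Operators}

Wick order $\cC_x$ with respect to $\psi_\FS$. The part that annihilates exactly one particle and one hole is
\begin{equation}\label{eq:C2}
\cC_x^{(2)}=L^{-3}\sum_{q\in\BF,\;p\notin\BF}\gamma(q,p)\,e^{i(p-q)\cdot x}a^*_{q\up}a_{p\up}.
\end{equation}
The kernel $\gamma$ is a finite sum of products of smooth, compactly supported functions of $q$ and of $p$. It is computed in Appendix~\ref{app:response}. Let $\vartheta$ be a smooth step function, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. We define $\cC_x^\mu$ as in \eqref{eq:C2}, with the kernel
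\[
\gamma^\mu(q,p)=\gamma(q,p)\,\vartheta\big((1-|q|^2)/\mu\big)\,\vartheta\big((|p|^2-1)/\mu\big).
\]

For the spin-down electrons, we choose pairs in a small patch of the Fermi surface. Let $\vartheta_0$ be a smooth bump in $(\frac12,1)$, and $\vartheta_1$ a smooth bump with small support around $\be_2$ on the unit sphere. Put
\[
\vartheta_2(s)=\vartheta(\alpha^{-2\epsilon_1}s)\big(1-\vartheta(\alpha^{-\epsilon_1}s)\big).
\]
All cutoffs take values in $[0,1]$. With $k=q-p$, we define
\begin{align*}
y(q,p)&=|k|^{-2}\,\vartheta_2(|k|)\,\vartheta_1(k/|k|)\,\vartheta_1(-q/|q|)\,\vartheta_0\big((1-|q|^2)/|k|\big),\\
Y_x&=L^{-3}\sum_{q,p}y(q,p)\,e^{i(p-q)\cdot x}a^*_{q\dn}a_{p\dn},\qquad O_x=Y_x+Y_x^* .
\end{align*}
On the support of $y$, we have $\frac32|k|\le|p|^2-|q|^2\le3|k|$. Hence $q$ is a hole, $p$ is a particle, and $e(p),e(q)\in[\frac12|k|,3|k|]$. By Fourier inversion, $Y_x$ is a superposition of products of two excitation annihilators. Their symbols are bounded and supported in $e\ge\frac14\alpha^{2\epsilon_1}$, and the weight has $L^1$ norm at most $\alpha^{-C\epsilon_1}$. Moreover, $[Y_x,Y_x^*]\le L^{-6}\sum|y|^2\le C\ell$. So if $\eva{\HH}_\Phi\le C\kappa L^3$, then
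\begin{equation}\label{eq:Y}
\norm{Y_x}\le\alpha^{-C\epsilon_1},\qquad \av{Y_x\Phi}\le\alpha^{-C\epsilon_1}\kappa^{1/2},\qquad \av{Y_x^*\Phi}^2\le C\ell .
\end{equation}

The product of the two pair operators is
\[
\cB=\int\cC_x^\mu Y_x\di x=L^{-3}\sum_k\sum_{p\in\cL_k}\sum_{p'\in\cL_{-k}}\Gamma(k,p,p')\,a^*_{p-k,\up}a_{p\up}\,a^*_{p'+k,\dn}a_{p'\dn},
\]
with $\Gamma(k,p,p')=\gamma^\mu(p-k,p)\,y(p'+k,p')$. Let $\lambda=|p|^2-|p-k|^2+|p'|^2-|p'+k|^2$, and define $\cA$ like $\cB$ with $\Gamma/\lambda$ in place of $\Gamma$. Then
\begin{equation}\label{eq:homological}
[T,\cA]=-\cB,\qquad[\cB,\cA]=0,\qquad \cA\psi_\FS=\cB\psi_\FS=0 .
\end{equation}
The operator $\cA^*-\cA$ generates a pseudo-bosonic Bogoliubov transformation of the type used in~\cite{HPR20,BNPSS20}. We need it only infinitesimally, through the two quantities
\begin{equation}\label{eq:Sigma}
\Sigma=\frac{\eva{\cA V}_\FS}{L^3}=L^{-9}\sum_{k,p,p'}\frac{\Gamma}{|k|^2\lambda},\qquad \Sigma'=\frac{\eva{\cA\cB^*}_\FS}{L^3}=L^{-9}\sum_{k,p,p'}\frac{|\Gamma|^2}{\lambda}.
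\end{equation}
Lemma~\ref{lem:response} shows that $\Re\Sigma\ge C^{-1}\ell$ and $\Sigma'\le C\ell$.

\subsection{The Energy Cost of Vanishing Circulation}

\begin{prop}\label{prop:cost}
There are constants $\theta,c_1>0$ such that, for small $\alpha$ and on $N$-particle states,
\begin{equation}\label{eq:cost}
H\ge E_\GS+c_1\kappa L^3+\theta\alpha(\cB+\cB^*).
\end{equation}
\end{prop}

\begin{proof}
The kernels of $\cA$ and $\cB$ are smooth on the scale $\mu$. By Fourier inversion, both operators have the form $\iint\mathfrak k(z)M_{x,z}\di x\di z$ with $z\in\Lambda^4$ and $\int\eva{z}|\mathfrak k(z)|\di z\le\mu^{-C}$, where
\[
M_{x,z}=a_\up^*(f_{x+z_1})\,a_\up(g_{x+z_2})\,a^*_\dn(f_{x+z_3})\,a_\dn(g_{x+z_4}).
\]
Here $\hat f$ and $\hat g$ are smooth cutoffs supported in $\{e\ge\mu/2\}$, inside and outside the Fermi ball, respectively. Thus $M_{x,z}$ is a bounded monomial of excitation annihilators, and $|f(y)|,|g(y)|\le\mu^{-C}\eva{y}^{-10}$. In particular, $|\eva{\cB}|\le\mu^{-C}(L^3\eva{\HH})^{1/2}$ in every state.

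Let $0<\theta\le1$, and let $\Psi$ be a ground state of $H'=H-\theta\alpha(\cB+\cB^*)$. Its $H'$-energy is at most $E_\FS$. Proposition~\ref{prop:apriori} and Lemma~\ref{lem:gap}(i) therefore give
\[
\eva{\HH}_\Psi\le\mu^{-C}\alpha^2L^3,\qquad \eva{\cN}_\Psi\le\mu^{-C}\alpha L^3,\qquad \eva{H}_\Psi\le E_\FS+\alpha L^3 .
\]
Since $\eva{[H',\cA]}_\Psi=0$, we get from \eqref{eq:homological}
\begin{equation}\label{eq:stationary}
\eva{\cB}_\Psi=\alpha\eva{[V,\cA]}_\Psi-\theta\alpha\eva{[\cB^*,\cA]}_\Psi .
\end{equation}
We claim that replacing $\Psi$ by $\psi_\FS$ changes each of the two commutator expectations by $o(L^3)$.

The commutator $[M^*_{x',z'},M_{x,z}]$ is a sum of bounded monomials. Their coefficients are overlaps of translates of $f$ or $g$, and have $L^1$ norm at most $\mu^{-C}$ in $x'-x$. By Lemma~\ref{lem:gap}(ii), the expectation of $[\cB^*,\cA]$ changes by at most $\mu^{-C}\alpha^{1/2}L^3$.

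By \eqref{eq:short}, $[\Vs,\cA]$ has expectation at most $\mu^{-C}\tau^{1/2}L^3$ in either state. For $\Vl$ we use \eqref{eq:left}. In each term of $[\rho(G_y),M_{x,z}]$, one of the four functions is multiplied by $G_y$. An excitation annihilator of the other spin can still be moved to the right. Hence the integral in \eqref{eq:left} contributes zero in $\psi_\FS$, and by Lemma~\ref{lem:comm}(i) it contributes at most $(\mu\tau)^{-C}\alpha^{1/2}L^3$ in $\Psi$. Finally, $\fD(M_{x,z})$ is a combination of bounded monomials with total weight at most $C\tau^{-1/2}$, so Lemma~\ref{lem:gap}(ii) applies again. The total error is at most
\[
\mu^{-C}\big(\tau^{1/2}+\tau^{-C}\alpha^{1/2}\big)L^3=o(L^3),
\]
which proves the claim.

Now \eqref{eq:stationary} and \eqref{eq:Sigma} give $\eva{\cB}_\Psi=-\alpha(\Sigma-\theta\Sigma'+o(1))L^3$. For a small fixed $\theta$, its real part is at most $-C^{-1}\alpha\ell L^3$. We conclude
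\[
H'\ge\eva{H}_\Psi-2\theta\alpha\Re\eva{\cB}_\Psi\ge E_\GS+c_1\kappa L^3 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove the first inequality in \eqref{eq:main}. We argue by contradiction. In this section, we consider a sequence with $\alpha\to0$ and $L\ge\alpha^{-1}$, and states $\Phi$ with
\begin{equation}\label{eq:seq}
\eva{H}_\Phi-E_\GS=o(\kappa L^3).
\end{equation}
By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:gap}(i), they satisfy $\eva{\HH}_\Phi\le C\kappa L^3$ and $\eva{\cN}_\Phi\le C\kappa^{1/2}L^3$. For any fixed $g$ and $\eta'>0$, Proposition~\ref{prop:far} provides projections $P_x$ such that, far enough along the sequence,
\begin{equation}\label{eq:P}
\av{P_xa_\up(g_x)\Phi}^2\le2\eta'\kappa,\qquad\norm{P_x-P_{x'}}\le\eta'|x-x'|,\qquad\av{(1-P_x)\Phi}^2\le C_f\kappa .
\end{equation}
The last bound holds because $1-P_x=a_\dn^*(f_x)a_\dn(f_x)$. For small $\alpha$, $P_x$ commutes with $Y_x$ and $Y_x^*$, since they involve disjoint sets of momenta.

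\subsection{Evaluation of the Circulation}

\begin{lemma}\label{lem:evaluation}
Under \eqref{eq:seq}, $\int\eva{\cC_xO_x}_\Phi\di x=2\Re\eva{\cB}_\Phi+o(\alpha\ell L^3)$.
\end{lemma}

\begin{proof}
We have $\eva{\cC_xO_x}_\Phi=2\Re\eva{\cC_xY_x}_\Phi$. We Wick order $\cC_x$ and estimate the terms per unit volume.

The constant term drops out, since $\int Y_x\di x=0$. By \eqref{eq:Y}, a term with an excitation creator on the left contributes at most $C\kappa^{1/4}\av{Y_x\Phi}=o(\alpha)$. Each term of $\cC_x^{(2)}-\cC_x^\mu$ has a factor supported in $e\le2\mu$. This difference thus contributes at most $C\mu^{1/2}\av{Y_x\Phi}=o(\alpha)$. The term $\cC_x^\mu$ gives $\cB$.

What remains are monomials $M_x$ of four or six excitation annihilators, half of which annihilate particles. Fix $\delta>0$ and split each symbol into a near and a far part, using $\vartheta(e/\delta)$. A near factor has norm at most $C\delta^{1/2}$. By Lemma~\ref{lem:gap}(iv) and \eqref{eq:Y}, all terms with a near factor contribute at most
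\[
C\delta^{1/2}\kappa^{1/2}\av{Y_x^*\Phi}\le C\delta^{1/2}\alpha\ell .
\]
A term with only far factors contains some $a_\up(g_x)$ with $\hat g\in C_c^\infty(\{|p|>1\})$. We move this factor to the right and insert $P_x+(1-P_x)$. By \eqref{eq:P}, the term is bounded by
\[
C\av{Y_x^*\Phi}\av{P_xa_\up(g_x)\Phi}+C\norm{Y_x}\av{(1-P_x)\Phi}\av{a_\up(g_x)\Phi}\le C\sqrt{\eta'}\,\alpha\ell+o(\alpha).
\]
Since $\delta$ and $\eta'$ are arbitrary, the claim follows.
\end{proof}

\subsection{Lower Bound}

\begin{prop}\label{prop:lower}
There are $c_0,\alpha_0>0$ such that $E_\FN-E_\GS\ge c_0\kappa N$ for all $\alpha\le\alpha_0$ and $L\ge\alpha^{-1}$.
\end{prop}

\begin{proof}
Recall that $N$ is comparable to $L^3$. If the claim fails, there is a sequence of fixed-node states satisfying \eqref{eq:seq}. We fix $\eta>0$ and apply Proposition~\ref{prop:constraint}, whose assumptions on $O_x$ follow from \eqref{eq:Y}.

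To choose $P_x$, take $R$ large and write the symbol of $a^{\rm hi}$ as
\[
1-\hat\chi(p)=\hat g(p)+\big(1-\hat\chi(p/R)\big),\qquad\hat g\in C_c^\infty(\{|p|>1\}).
\]
Let $P_x$ be as in \eqref{eq:P} for this $g$. The second summand is supported in $|p|\ge2R$. In the first, we replace $P_x$ by $P_{x+y}$. This gives
\[
\nu^2\le C\kappa\Big(R^{-2}+\eta'+\int w(y)\min(1,\eta'|y|)^2\di y\Big)\le C\kappa(R^{-2}+\eta').
\]
For large $R$ and small $\eta'$, the right side of \eqref{eq:constraint} is therefore eventually at most $3\eta\,\alpha\ell$. Moreover,
\[
L^{-3}\int|\eva{\cC_xO_x(1-P_x)}_\Phi|\di x\le C\norm{O_x}\av{(1-P_x)\Phi}^2=o(\alpha).
\]
As $\eta$ was arbitrary, $\int\eva{\cC_xO_x}_\Phi\di x=o(\alpha\ell L^3)$. Lemma~\ref{lem:evaluation} then shows that $\Re\eva{\cB}_\Phi=o(\alpha\ell L^3)$. By \eqref{eq:cost}, we obtain $\eva{H}_\Phi-E_\GS\ge(c_1-o(1))\kappa L^3$, which contradicts \eqref{eq:seq}.
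\end{proof}

\appendix
\section{Lattice Sums}\label{app}

\subsection{Points near the Fermi Surface}

\begin{lemma}\label{lem:count}
For $\alpha\le\delta\le4$, we have $|\{p\in\Lambda^*:e(p)\le\delta\}|\le C\delta L^3$. Also, $|\cL_k|\le C\min(|k|,1)L^3$. With the notation from the proof of Proposition~\ref{prop:apriori},
\begin{equation}\label{eq:logsum}
L^{-6}\sum_kv_k^2\sum_{j:\,b_k^j\ne0}|\cL_k^{\le j}|\le C\ell .
\end{equation}
\end{lemma}

\begin{proof}
The number of lattice points in a set is at most $CL^3$ times the volume of its $C/L$-neighborhood. This gives the first two bounds, because $\delta,|k|\ge1/L$. It also shows that $\{e\le\delta\}$ has at most $C\delta r^2L^3$ lattice points in any ball of radius $r\ge1/L$.

In \eqref{eq:logsum}, the momenta $|k|\le K$ have $v_k\le1$ and contribute at most $CJ\le C\ell$. For $|k|>\frac12$ we use $\sum_j|\cL_k^{\le j}|\le CL^3$ and $v_k^2\le|k|^{-4}$, which gives a bounded contribution. Finally, let $r<|k|\le2r$ with $K\le r\le\frac12$. Since $e(p)+e(p-k)\le Cr$ on $\cL_k$, only shells with $\delta_j\le Cr$ occur. The number of pairs $(p,k)$ with $p\in\cL_k^{\le j}$ is at most $C\delta_j^2r^2L^6$. So each of the $O(\ell)$ dyadic values of $r$ contributes at most $Cr^{-4}\sum_{\delta_j\le Cr}\delta_j^2r^2\le C$.
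\end{proof}

\subsection{The Response of the Circulation}\label{app:response}

\begin{lemma}\label{lem:response}
If the support of $\vartheta_1$ is small enough, then $\Re\Sigma\ge C^{-1}\ell$ and $0\le\Sigma'\le C\ell$ for small $\alpha$.
\end{lemma}

\begin{proof}
The bound on $\Sigma'$ follows from $|\cL_k|\le C|k|L^3$, $\lambda\ge|k|$ and $|\Gamma|\le C|k|^{-2}\vartheta_2(|k|)$. We turn to $\Sigma$.

\textbf{The kernel.} Let $\varrho=n/L^3$, and let $m_0$ and $m_1>0$ be the averages of $\cos p_1$ and $p_1\sin p_1$ over $\BF$. For $|p|\le2$, the three factors of $B_i(0)$ have the coefficients $e^{ip_1}$, $1$ and $ip_i$. By Wick's theorem, $\eva{B_1^*B_2}_\FS$ is the determinant of their inner products over $\BF$. The kernel of the quadratic Wick term is obtained by replacing one entry with the corresponding product of coefficients, and summing over the entries. The column belonging to $ip_2$ vanishes, by the symmetry $p_2\mapsto-p_2$. Only this column can therefore be replaced, and for $|p|,|q|\le2$ the kernel is
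\[
t(q,p)=i\varrho^2p_2\det\begin{pmatrix}1&m_0&e^{-iq_1}\\ m_0&1&1\\ m_1&0&-iq_1\end{pmatrix}
=i\varrho^2p_2\big(m_1(m_0-e^{-iq_1})-iq_1(1-m_0^2)\big).
\]
By \eqref{eq:circ}, $\gamma(q,p)=\frac1{2i}(t(q,p)-\overline{t(p,q)})$. In particular,
\[
\gamma(p,p)=\varrho^2m_1\,p_2\,(m_0-\cos p_1).
\]
As $L\to\infty$, $\varrho^2m_1$ has a positive limit, and $m_0$ tends to the average $\bar m$ of $\cos p_1$ over the unit ball.

\textbf{Positivity.} For a unit vector $\mathbf n$ and $s>0$, consider the surface integral
\[
I(\mathbf n,s)=\int_{|\omega|=1,\ \omega\cdot\mathbf n>0}\frac{\omega\cdot\mathbf n}{\omega\cdot\mathbf n+s}\;\omega_2\,(\bar m-\cos\omega_1)\di\omega .
\]
Then
\[
I(\be_2,s)=\int_0^1\frac{t^2F(t)}{t+s}\di t,\qquad F(t)=\int_0^{2\pi}\Big(\bar m-\cos\big(\sqrt{1-t^2}\cos\varphi\big)\Big)\di\varphi .
\]
The function $F$ is strictly decreasing. The divergence theorem for the field $p_2(\bar m-\cos p_1)\be_2$ on the unit ball gives $\int_0^1t^2F(t)\di t=0$. So $F$ changes sign at a single point $t_0$, and
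\[
I(\be_2,s)=\int_0^1t^2F(t)\Big(\frac1{t+s}-\frac1{t_0+s}\Big)\di t>0 .
\]
By continuity, $I(\mathbf n,s)\ge C^{-1}$ for $s\in[\frac34,\frac32]$ and $\mathbf n\in\operatorname{supp}\vartheta_1$, if this support is small.

\textbf{Summation.} Fix $k$ and $p'$ with $y(p'+k,p')\ne0$, and write $|p'|^2-|p'+k|^2=2s|k|$. Then $s\in[\frac34,\frac32]$. Consider $L^{-3}\sum_{p\in\cL_k}\gamma^\mu(p-k,p)/\lambda$. Replacing $\gamma^\mu$ by $\gamma$, and then the sum by an integral, causes errors $O(\mu/|k|)$ and $O(1/(L|k|))$. Both tend to zero. In direction $\omega$, the set $\cL_k$ has thickness $(\omega\cdot k)_++O(|k|^2)$, and $\lambda=2\omega\cdot k+2s|k|+O(|k|^2)$ on it. Therefore, uniformly in $k$ and $p'$,
\[
L^{-3}\sum_{p\in\cL_k}\frac{\gamma^\mu(p-k,p)}{\lambda}=\frac{\varrho^2m_1}{2(2\pi)^3}\,I(k/|k|,s)+o(1).
\]
Further, $y\ge0$ and $L^{-3}\sum_{p'}y(p'+k,p')\ge C^{-1}|k|^{-1}\vartheta_2(|k|)\vartheta_1(k/|k|)$. Altogether,
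\[
\Re\Sigma\ge C^{-1}L^{-3}\sum_k|k|^{-3}\vartheta_2(|k|)\,\vartheta_1(k/|k|)\ge C^{-1}\epsilon_1\ell .\qedhere
\]
\end{proof}

\begin{thebibliography}{BNPSS21}

\bibitem[And76]{And76} J.~B. Anderson. Quantum chemistry by random walk. \emph{J. Chem. Phys.} 65 (1976), 4121.

\bibitem[Ben26]{Ben26} N. Benedikter. Particle-hole pair localization on the Fermi surface and its impact on the correlation energy. arXiv:2603.24395.

\bibitem[BLPS26]{BLPS26} N. Benedikter, S. Lill, M. Porta, B. Schlein. Upper bound on the correlation energy of a dense Fermi gas in the thermodynamic limit. arXiv:2610.25262.

\bibitem[BNPSS20]{BNPSS20} N. Benedikter, P.~T. Nam, M. Porta, B. Schlein, R. Seiringer. Optimal upper bound for the correlation energy of a Fermi gas in the mean-field regime. \emph{Commun. Math. Phys.} 374 (2020), 2097.

\bibitem[BNPSS21]{BNPSS21} N. Benedikter, P.~T. Nam, M. Porta, B. Schlein, R. Seiringer. Correlation energy of a weakly interacting Fermi gas. \emph{Invent. Math.} 225 (2021), 885.

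\bibitem[CA80]{CA80} D.~M. Ceperley, B.~J. Alder. Ground state of the electron gas by a stochastic method. \emph{Phys. Rev. Lett.} 45 (1980), 566.

\bibitem[CHN23]{CHN23} M.~R. Christiansen, C. Hainzl, P.~T. Nam. The Gell-Mann--Brueckner formula for the correlation energy of the electron gas: a rigorous upper bound in the mean-field regime. \emph{Commun. Math. Phys.} 401 (2023), 1469.

\bibitem[CHN24]{CHN24} M.~R. Christiansen, C. Hainzl, P.~T. Nam. The correlation energy of the electron gas in the mean-field regime. arXiv:2405.01386.

\bibitem[CJL06]{CJL06} E. Canc\`es, B. Jourdain, T. Leli\`evre. Quantum Monte Carlo simulations of fermions. A mathematical analysis of the fixed-node approximation. \emph{Math. Models Methods Appl. Sci.} 16 (2006), 1403.

\bibitem[CL26]{CL26} G. Casadei, S. Lill. The ground state energy of a mean-field Fermi gas in two dimensions. arXiv:2601.00750.

\bibitem[CMZ26]{CMZ26} Y. Chen, Y. Ma, Z. Zhao. The Gell-Mann--Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit. arXiv:2612.34140.

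\bibitem[CR26]{CR26} G. Carleo, R. Rossi. A fixed universal determinant is variationally complete for continuum fermions. arXiv:2608.14476.

\bibitem[FGHP21]{FGHP21} M. Falconi, E.~L. Giacomelli, C. Hainzl, M. Porta. The dilute Fermi gas via Bogoliubov theory. \emph{Ann. Henri Poincar\'e} 22 (2021), 2283.

\bibitem[FMNR01]{FMNR01} W.~M.~C. Foulkes, L. Mitas, R.~J. Needs, G. Rajagopal. Quantum Monte Carlo simulations of solids. \emph{Rev. Mod. Phys.} 73 (2001), 33.

\bibitem[GB57]{GB57} M. Gell-Mann, K.~A. Brueckner. Correlation energy of an electron gas at high density. \emph{Phys. Rev.} 106 (1957), 364.

\bibitem[GS94]{GS94} G.~M. Graf, J.~P. Solovej. A correlation estimate with applications to quantum systems with Coulomb interactions. \emph{Rev. Math. Phys.} 6 (1994), 977.

\bibitem[HH77]{HH77} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof. ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules. \emph{Phys. Rev. A} 16 (1977), 1782.

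\bibitem[HPR20]{HPR20} C. Hainzl, M. Porta, F. Rexze. On the correlation energy of interacting fermionic systems in the mean-field regime. \emph{Commun. Math. Phys.} 374 (2020), 485.

\bibitem[KCM98]{KCM98} Y. Kwon, D.~M. Ceperley, R.~M. Martin. Effects of backflow correlation in the three-dimensional electron gas: quantum Monte Carlo study. \emph{Phys. Rev. B} 58 (1998), 6800.

\bibitem[RLA18]{RLA18} M. Ruggeri, P. L\'opez R\'ios, A. Alavi. Correlation energies of the high-density spin-polarized electron gas to meV accuracy. arXiv:1804.04938.

\bibitem[Zab80]{Zab80} J.~G. Zabolitzky. Fermi-hypernetted-chain calculations of the electron-gas correlations. \emph{Phys. Rev. B} 22 (1980), 2353.

\end{thebibliography}

\end{document}
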